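\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\HD}{HD}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\hS}{\widehat\Sigma}

\title[Measures of maximal dimension]{Horseshoes with a Cantor set of tangencies:\\ measures of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basic set of a smooth surface diffeomorphism carries at least one, and at most finitely many, ergodic measures of maximal Hausdorff dimension. We consider the same problem for a general $C^\infty$ surface diffeomorphism, when the entropy stays away from zero. In this setting Buzzi, Crovisier and Sarig proved that the dimension is upper semicontinuous among ergodic measures.

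We show that existence and finiteness both fail, even for a horseshoe which is conjugate to a full shift and whose Lyapunov exponents are uniformly far from zero. We also obtain ergodic measures of dimension almost $2$ which converge to a convex sum of two ergodic measures of dimension $1$. It follows that the Buzzi--Crovisier--Sarig decomposition of a limit measure cannot be made invariant under time reversal, which answers a question of Buzzi.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A quick tour of the results}

Let $f$ be a $C^\infty$ diffeomorphism of a closed surface. The \emph{Hausdorff dimension} $\HD(\mu)$ of a probability measure $\mu$ is the infimum of the dimensions of the sets of full measure. When $\mu$ is ergodic, with entropy $h(\mu)$ and Lyapunov exponents $-\lambda^s(\mu)<0<\lambda^u(\mu)$, Young's formula \cite{You} reads
\begin{equation}\label{e.young}
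 \HD(\mu)=d^u(\mu)+d^s(\mu),\quad\text{where}\quad
 d^u(\mu)=\frac{h(\mu)}{\lambda^u(\mu)},\quad d^s(\mu)=\frac{h(\mu)}{\lambda^s(\mu)}.
\end{equation}
An ergodic measure has \emph{maximal dimension} if no ergodic measure has larger dimension.

On a uniformly hyperbolic basic set the picture is clear. Barreira and Wolf \cite{BW} proved that measures of maximal dimension exist, and there are only finitely many of them (see Remark~\ref{r.basic}). Without uniform hyperbolicity the exponents are no longer continuous functions of the measure. However, Buzzi, Crovisier and Sarig \cite[Section 1.3]{BCS} discovered that a drop of the exponent is always paid for by a drop of the entropy. More precisely, suppose that ergodic measures $\nu_j$ converge to $\mu$ in the weak$\ast$ topology, and that $h(\nu_j)$ and $\lambda^u(\nu_j)$ have positive limits. Then there are $\rho\in(0,1]$ and invariant probability measures $\mu',\mu''$ such that
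\begin{equation}\label{e.bcs}
 \mu=\rho\mu'+(1-\rho)\mu'',\qquad
 \lim\lambda^u(\nu_j)=\rho\,\lambda^u(\mu'),\qquad
 \lim h(\nu_j)\le\rho\, h(\mu').
\end{equation}
(The exponents of a non-ergodic measure are defined by integration.) They deduce in \cite[Section 1.5]{BCS} that some ergodic component of $\mu$ has unstable dimension at least $\lim d^u(\nu_j)$, and that $\HD(\mu)\ge\limsup\HD(\nu_j)$ if $\mu$ is ergodic. Thus $d^u$ attains its supremum as soon as it has a maximizing sequence with entropy bounded away from zero, and so does $d^s$. This leaves open the case of their sum:
\begin{quote}
\emph{if the supremum of the dimension is approached by ergodic measures with entropy bounded away from zero, is it attained? If so, are there only finitely many maximizers?}
\end{quote}
Buzzi \cite[Chapter 8]{Buz} raises the problem of finding measures of maximal dimension, for which \eqref{e.bcs} gives only partial results. As a way towards it, he asks for a variant of the decomposition which is invariant under time reversal.

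We answer these questions in the negative, within a class of maps which is very close to the uniformly hyperbolic one. Let us say that a $C^\infty$ diffeomorphism $f$ of a closed surface is a \emph{horseshoe map with a Lyapunov gap} if:
\begin{itemize}
\item its nonwandering set consists of finitely many hyperbolic fixed points and of a compact set $\Lambda$ on which $f$ is topologically conjugate to a full shift on finitely many symbols;
\item every ergodic measure $\mu$ on $\Lambda$ satisfies $\lambda^u(\mu)\ge1$ and $\lambda^s(\mu)\ge1$.
\end{itemize}
For such a map \eqref{e.young} gives $h(\mu)\ge\frac12\HD(\mu)$, so the entropy cannot tend to zero along a maximizing sequence.

\begin{theorem}\label{t.none}
Let $0<\beta<\alpha<1$, and let $m$ be an odd integer so large that
\[
 \Delta:=\frac{2}{\frac1\alpha+\frac1{m\beta}}>\alpha+\beta .
\]
On every closed surface there is a horseshoe map with a Lyapunov gap such that:
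\begin{enumerate}
\item every ergodic measure has dimension strictly less than $\Delta$;
\item there are ergodic measures $\nu_j$ with $\HD(\nu_j)\to\Delta$, whose entropies and exponents $\lambda^u,\lambda^s$ have positive limits;
\item $\nu_j\to\frac12(\mu_1+\mu_2)$, where $\mu_1,\mu_2$ are ergodic, $d^u(\mu_1)=d^s(\mu_2)=\alpha$ and $d^s(\mu_1)=d^u(\mu_2)=\beta$.
\end{enumerate}
In particular, there is no ergodic measure of maximal dimension.
\end{theorem}

The results of \cite{BCS}, applied to $f$ and to $f^{-1}$, show that if the entropies of $\nu_j$ are bounded away from zero, then some ergodic component of $\lim\nu_j$ has dimension at least $\frac12\limsup\HD(\nu_j)$. The factor $\frac12$ turns out to be optimal.

\begin{corollary}\label{c.jump}
For every $\varepsilon>0$ there are a $C^\infty$ surface diffeomorphism and ergodic measures $\nu_j\to\mu$, whose entropies and exponents $\lambda^u,\lambda^s$ have positive limits, such that:
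\begin{enumerate}
\item $\HD(\nu_j)>2-\varepsilon$ for all $j$, while $\mu$ has two ergodic components, both of dimension $1$;
\item no decomposition of $\mu$ satisfies \eqref{e.bcs} for $f$ and for $f^{-1}$ simultaneously.
\end{enumerate}
\end{corollary}

Our second result goes in the opposite direction.

\begin{theorem}\label{t.many}
Let $0<\Delta<2$. On every closed surface there is a horseshoe map with a Lyapunov gap for which every ergodic measure has dimension at most $\Delta$, and infinitely many ergodic measures have dimension exactly $\Delta$.
\end{theorem}

Here is the mechanism. We take an affine horseshoe containing two sub-horseshoes, with dimensions $(d^u,d^s)$ close to $(\alpha,\beta)$ and to $(\beta,\alpha)$. We twist one leg so that the unstable lamination of the first is tangent to the stable lamination of the second along a whole Cantor set. An orbit passes close to a tangency when it spells a long word in the first sub-horseshoe and then the mirror word in the second. We call such an orbit segment a \emph{hairpin}. The word is free, so hairpins carry entropy. The tangency cancels most of the strong contraction of the first half, and most of the strong expansion of the second half. Hence a measure made of long hairpins has both $d^u$ and $d^s$ close to $\alpha$.

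The diffeomorphisms are built in Section~\ref{s.horseshoe}, and the exponents of all their ergodic measures are computed in Section~\ref{s.hairpins}. To prove Theorem~\ref{t.none} (Section~\ref{s.none}) we charge each hairpin a cost which is sublinear in its length, so that the optimum is reached only in the limit. To prove Theorem~\ref{t.many} (Section~\ref{s.many}) we use flat tangencies, which leave one free parameter at each scale, and we adjust infinitely many of these parameters by a fixed point argument.

\subsection{Motivation and earlier work}

McCluskey and Manning \cite{MM} computed the dimension of a basic set of a surface diffeomorphism. It equals $\sup d^u+\sup d^s$, and in general the two suprema are attained by different measures. So one cannot expect an ergodic measure with the dimension of the set, and measures of maximal dimension are the natural substitute. Since \eqref{e.young} is not affine in the measure, their theory differs from that of equilibrium states. For instance, Rams \cite{Ram} found a linear horseshoe for which they are not unique. We refer to \cite{BG} for a survey.

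Beyond uniform hyperbolicity, the closest work is \cite{BCS}, which is also the subject of the notes \cite{Buz}. A related approach in finite regularity is due to Burguet \cite{Bur}. Luo and Yang \cite{LY} obtained upper semicontinuity of the dimension for diffeomorphisms with H\"older derivative, at an ergodic limit and assuming that the exponents converge. Burguet, Luo and Yang \cite{BLY} control stable and unstable manifolds simultaneously for measures of large entropy. Theorem~\ref{t.none} shows that the semicontinuity theorem of \cite{BCS} for the dimension is false without the ergodicity of the limit.

Several ingredients of our construction have a history. Tangencies of odd order can destroy uniform hyperbolicity without changing the topological dynamics \cite{BDV,Enr,Gog}, and a tangency is compatible with exponents bounded away from zero \cite{CLR}. Tangencies between two horseshoes are classically described by the difference of two Cantor sets \cite{PT}. Controlling equilibrium states through the subexponential weights of long blocks goes back to Hofbauer \cite{Hof}. The proofs below use only Smale's horseshoe, Young's formula and standard ergodic theory.

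\section{Preliminaries}

\subsection{Linearizing the dimension}

For $x,y>0$ one has
\begin{equation}\label{e.min}
 \min_{p\in\bR}\big(p^2x+(1-p)^2y\big)=\Big(\frac1x+\frac1y\Big)^{-1},
\end{equation}
and the only minimizer is $p=y/(x+y)\in(0,1)$. Put
\[
 L_p(\mu)=p^2\lambda^u(\mu)+(1-p)^2\lambda^s(\mu).
\]
Then \eqref{e.young} becomes $\HD(\mu)=h(\mu)/\min_pL_p(\mu)$, and we get the following.

\begin{lemma}\label{l.linear}
Let $\mu$ be ergodic with $\lambda^u(\mu),\lambda^s(\mu)>0$, and let $\Delta>0$. If $h(\mu)<\Delta L_p(\mu)$ for all $p\in(0,1)$, then $\HD(\mu)<\Delta$. If $h(\mu)\le\Delta L_p(\mu)$ for all $p\in(0,1)$, then $\HD(\mu)\le\Delta$. If in the latter case equality holds for some $p$, then $\HD(\mu)=\Delta$ and $p=\lambda^s(\mu)/(\lambda^u(\mu)+\lambda^s(\mu))$.
\end{lemma}

\begin{remark}\label{r.basic}
On a nontrivial basic set, let $\Delta$ be the maximal dimension. The function $p\mapsto\sup_\mu(h(\mu)-\Delta L_p(\mu))$ is the pressure of a polynomial family of H\"older potentials. It is therefore analytic on $\bR$, and it tends to $-\infty$ at infinity, so it has finitely many zeros. Each measure of maximal dimension is the unique equilibrium state at one of these zeros.
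\end{remark}

\subsection{Entropy and inducing}\label{ss.induce}

We use the following standard facts (see \cite{Pet,Wal}). Let $\mu$ be an ergodic measure of an invertible map and let $\mu(E)>0$. The normalized restriction of $\mu$ to $E$ is ergodic for the first return map, and its entropy is $h(\mu)/\mu(E)$ (Abramov's formula). Conversely, every ergodic measure of the first return map with integrable return time arises in this way. The entropy of a measure is at most the entropy of any countable generating partition. On a subshift over a finite alphabet, entropy is an upper semicontinuous function of the measure, and it is the average of the entropies of the ergodic components.

\section{A horseshoe with one twisted leg}\label{s.horseshoe}

\noindent\textbf{Standing hypothesis.}
We fix $0<\beta<\alpha<1$, a number $\Delta\in(\alpha+\beta,2)$ and a sign $\sigma\in\{+1,-1\}$. We take an integer $n\ge3$, and put
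\[
 a=n^{1/\alpha},\qquad w=n^{1/\beta},\qquad \delta=\frac1{100n}.
\]
We assume that $n$ is so large that
\begin{equation}\label{e.large}
 a/e\ge 30/\delta\qquad\text{and}\qquad 8e^2\,n^{1-\Delta/(\alpha+\beta)}<\tfrac12 .
\end{equation}
Finally, $K$ is a real number with $K\ge30/\delta$.

\subsection{The affine horseshoe}

Our alphabet is $\{0,1,\dots,8n\}$, and $\Sigma$ is the corresponding two-sided full shift. The letter $0$ is also written $*$, and $[*]=\{\omega\in\Sigma:\omega_0=*\}$. Let
\[
 A_0=\{2,4,\dots,2n\},\qquad A_1=\{2n+2,2n+4,\dots,4n\},\qquad A=A_0\cup A_1 .
\]
The \emph{mirror} of $i\in A$ is $\bar\imath=i+4n$. This defines sets $\bar A_0,\bar A_1,\bar A$, which are disjoint from $A$. Each letter has an expansion rate $a_i$ and a contraction rate $b_i$:
\[
\begin{array}{c|cccccc}
 i& *&\text{odd}&A_0&A_1&\bar A_0&\bar A_1\\ \hline
 a_i&K&w&a&ea&w&w\\
 b_i&K&w&w&w&a&e^{\sigma}a
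\end{array}
\]
All these rates are at least $30/\delta$. Each letter also has two positions
\[
 X_i=\delta\big(10i+3\cdot\one_{\bar A_0}(i)+6\cdot\one_{\bar A_1}(i)\big),\qquad
 Y_i=\delta\big(10i+\one_{A_0}(i)+2\cdot\one_{A_1}(i)\big).
\]
Put $D_0=\delta(40n+2)$ and $D_1=\delta(40n+4)$. The nine differences between an element of $\{0,3,6\}$ and an element of $\{0,1,2\}$ are distinct modulo $10$. Hence, for $\kappa\in\{0,1\}$ and any letters $i,i'$,
\begin{equation}\label{e.resonance}
 \begin{cases}
 X_{i'}-Y_i=D_\kappa&\text{if } i\in A_\kappa\text{ and } i'=\bar\imath,\\
 |X_{i'}-Y_i-D_\kappa|\ge\delta&\text{otherwise.}
 \end{cases}
\end{equation}

In the square $Q=[-30,30]^2$ consider the strips
\[
 V_i=\{|x-X_i|\le30/a_i\},\qquad H_i=\{|y-Y_i|\le30/b_i\}.
\]
The $V_i$ are pairwise disjoint, ordered from left to right, and contained in $\{|x|\le1\}$. The $H_i$ are pairwise disjoint, ordered from bottom to top, and contained in $\{|y|\le1\}$.

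We insert Smale's horseshoe \cite{Sma}, with $8n+1$ legs, in place of a sink of a gradient diffeomorphism of the given surface. This gives a $C^\infty$ diffeomorphism $f_0$ and a closed disc $\mathbb D\supset Q$, mapped into its interior, with the following properties.
\begin{itemize}
\item $f_0$ maps $V_i$ onto $H_i$ by $f_0(x,y)=\big((-1)^ia_i(x-X_i),\,Y_i+(-1)^iy/b_i\big)$.
\item The forward orbit of a point of $\mathbb D\setminus\bigcup_i V_i$ avoids $\bigcup_i V_i$ and converges to one of two hyperbolic sinks.
\item Outside $\mathbb D$ the nonwandering set consists of finitely many hyperbolic fixed points.
\end{itemize}

\subsection{The twisted leg}

Let $N_j=\lfloor j^{3/4}\rfloor$ for $j\ge0$, and $\kappa_j=N_j-N_{j-1}\in\{0,1\}$ for $j\ge1$. Define
\[
 \tau_j=\sum_{l\ge0}D_{\kappa_{j+1+l}}\,w^{-l},\qquad \tau=\tau_0 .
\]
Then $0<\tau_j<1$ and $\tau_j=D_{\kappa_{j+1}}+\tau_{j+1}/w$.

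\begin{definition}
A \emph{profile} is an odd nondecreasing $C^\infty$ function $\varphi\colon\bR\to[-5,5]$ which vanishes only at $0$, satisfies $\varphi(1)\ge4$, and satisfies $\varphi'(u)\ge|\varphi(u)|$ whenever $|\varphi(u)|\le3$.
\end{definition}

A profile takes each value $t\in[-3,3]$ exactly once, at a point $\psi(t)\in(-1,1)$. The function $\psi$ is continuous, and $0<\psi'(t)\le1/|t|$ for $t\ne0$.

\begin{lemma}\label{l.twist}
For every profile $\varphi$ there is a $C^\infty$ diffeomorphism $G=(G_1,G_2)$ of $Q$, equal to the identity near $\partial Q$, such that for $|y|\le1$
\[
 G(u,y)=(y+\tau+\varphi(u),-u)\ \text{ if }|u|\le1,\qquad |G_1(u,y)|>1\ \text{ if }|u|\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\vartheta\colon[0,\infty)\to[0,\pi/2]$ be smooth, equal to $\pi/2$ on $[0,11]$ and to $0$ on $[12,\infty)$. Let $R$ be the diffeomorphism which rotates each point $z$ clockwise about the origin by the angle $\vartheta(|z|)$. Let $\chi\colon Q\to[0,1]$ be smooth, equal to $1$ for $|z|\le18$ and to $0$ for $|z|\ge20$. We define $G$ as $R$ followed by the time-one map of the vector field $\chi(x,y)(\tau-\varphi(y))\,\partial_x$. This field has speed at most $6$, so $\chi=1$ for a unit of time along any trajectory which starts in $\{|z|\le12\}$.

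It follows that $G(u,y)=(y+\tau+\varphi(u),-u)$ for $|u|\le10$ and $|y|\le1$. This gives both claims for $|u|\le10$.

Now let $u\ge10$, $|y|\le1$ and $(x',y')=R(u,y)$. Then $x'\ge-1$ and $y'\le1$. If $y'>-1$, then $x'>9$, and so $G_1(u,y)>3$. If $y'\le-1$, then $\tau-\varphi(y')\ge3$, and so $G_1(u,y)\ge x'$. This suffices unless $x'\le1$. In that case $R$ has moved the point, hence $|(x',y')|\le12$ and $G_1(u,y)\ge x'+3\ge2$. We used only that $|\tau|\le1$, so the case $u\le-10$ is symmetric.
\end{proof}

Given a profile, we define
\[
 f(x,y)=\big(G_1(Kx,y),\,G_2(Kx,y)/K\big)\ \text{ on }V_*,\qquad f=f_0\ \text{ elsewhere.}
\]
This map coincides with $f_0$ near $\partial V_*$ and sends $V_*$ onto $H_*$. Thus $f$ is a $C^\infty$ diffeomorphism, and its nonwandering set is contained in the union of finitely many hyperbolic fixed points and of
\[
 \Lambda=\bigcap_{k\in\bZ}f^{-k}\Big(\bigcup_iV_i\Big).
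\]

\subsection{Coding}

Let $(x_k,y_k)_{k\in\bZ}$ be an orbit in $\Lambda$ and let $\omega\in\Sigma$ be its itinerary, so that $(x_k,y_k)\in V_{\omega_k}\cap H_{\omega_{k-1}}\subset[-1,1]^2$. Let $T=\{k:\omega_k=*\}$. For $k\notin T$ and $i=\omega_k$ we have
\begin{equation}\label{e.affine}
 x_k=X_i+(-1)^i\frac{x_{k+1}}{a_i},\qquad y_{k+1}=Y_i+(-1)^i\frac{y_k}{b_i}.
\end{equation}
For $k\in T$, Lemma~\ref{l.twist} gives $u_k\in[-1,1]$ such that
\begin{gather}
 x_k=u_k/K,\qquad y_{k+1}=-u_k/K,\label{e.star}\\
 u_k=\psi(t_k),\qquad\text{where } t_k=x_{k+1}-y_k-\tau.\label{e.fixed}
\end{gather}
Conversely, any solution of \eqref{e.affine}--\eqref{e.fixed} with all unknowns in $[-1,1]$ is an orbit with itinerary $\omega$.

\begin{definition}
The \emph{order} $j_k$ of $k\in T$ is the largest $j\in\{0,1,\dots,\infty\}$ such that
\[
 \omega_{k-l}\in A_{\kappa_l}\quad\text{and}\quad\omega_{k+l}=\overline{\omega_{k-l}}\qquad\text{for all integers }1\le l\le j .
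\]
\end{definition}

\begin{lemma}\label{l.offset}
Suppose that numbers $x_k,y_k,u_k\in[-1,1]$ satisfy \eqref{e.affine} and \eqref{e.star}. Then for every $k\in T$,
\[
 \tfrac12\delta\,w^{-j_k}\le|t_k|\le3w^{-j_k}\qquad(\text{with }w^{-\infty}=0).
\]
\end{lemma}

\begin{proof}
Put $t^{(l)}=x_{k+l+1}-y_{k-l}-\tau_l$, so that $t^{(0)}=t_k$ and $|t^{(l)}|\le3$. Let $l<j_k$ and $i=\omega_{k-l-1}$. The letters $i,\bar\imath$ are even and $b_i=a_{\bar\imath}=w$. Hence \eqref{e.affine} and \eqref{e.resonance} give
\[
 t^{(l)}=X_{\bar\imath}-Y_i-D_{\kappa_{l+1}}+t^{(l+1)}/w=t^{(l+1)}/w .
\]
This proves the upper bound. Suppose that $j=j_k$ is finite. The three terms of $t^{(j)}$ are within $\delta/30$ of $X_{\omega_{k+j+1}}$, $Y_{\omega_{k-j-1}}$ and $D_{\kappa_{j+1}}$, respectively. By maximality of $j$ we are in the second case of \eqref{e.resonance}. So $|t^{(j)}|\ge\delta-\delta/10$.
\end{proof}

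\begin{proposition}\label{p.coding}
For every profile, the itinerary map $\Lambda\to\Sigma$ is a homeomorphism which conjugates $f$ to the shift.
\end{proposition}

\begin{proof}
The map is continuous and $\Lambda$ is compact, so it is enough to show that each $\omega$ is the itinerary of exactly one orbit. The maps in \eqref{e.affine} are contractions of $[-1,1]$ into itself. Hence, for each $u\in[-1,1]^T$, the equations \eqref{e.affine} and \eqref{e.star} have a unique solution with values in $[-1,1]$, and it is affine in $u$. If $T$ is empty we are done. Otherwise, the orbits with itinerary $\omega$ correspond to the fixed points of the map $u\mapsto(\psi(t_k(u)))_{k\in T}$ of $[-1,1]^T$.

If $j_k=\infty$, then $t_k\equiv0$. Suppose that $j_k<\infty$. The number $x_{k+1}$ depends only on the coordinate of $u$ at the next element of $T$, if there is one. The slope is at most $w^{-j_k}/K$ in absolute value, because the $j_k$ letters following $k$ have $a_i=w$. In the same way $y_k$ depends only on the coordinate at the previous element of $T$, with the same bound. By Lemma~\ref{l.offset}, $\psi'(t_k(u))\le2w^{j_k}/\delta$ for every $u$. So our map has Lipschitz constant at most $4/(K\delta)<1$ for the supremum distance, and it has a unique fixed point.
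\end{proof}

From now on we identify $\Lambda$ with $\Sigma$. When $\varphi'(0)=0$, the points of $[*]$ of infinite order form a Cantor set at which $Df$ sends the horizontal direction to the vertical one. These are the tangencies of the title.

\section{Hairpins}\label{s.hairpins}

\subsection{Blocks}

A \emph{hairpin of order} $j\ge0$ is a word
\[
 i_j\cdots i_1\,*\,\bar\imath_1\cdots\bar\imath_j\qquad\text{with } i_l\in A_{\kappa_l}.
\]
There are $n^j$ of them. The letters before and after $*$ form its \emph{left} and \emph{right halves}.

Let $\Sigma_0$ be the set of sequences all of whose orders are finite. A sequence outside $\Sigma_0$ contains exactly one $*$, so $\Sigma_0$ has full measure for every invariant probability measure. For $\omega\in\Sigma_0$ and $k\in T$, the interval $[k-j_k,k+j_k]$ carries a hairpin. These intervals are pairwise disjoint, because $A$, $\bar A$ and $\{*\}$ are disjoint. Thus $\omega$ splits canonically into \emph{blocks}: these hairpins, and the remaining single letters. In particular, $\int_{[*]}(2j_0+1)\,d\mu\le1$ for every invariant probability measure $\mu$.

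\subsection{Lyapunov exponents}

For $k\in T$ put $\theta_k=\varphi'(u_k)$. At the point $(x_k,y_k)$ we have
\[
 Df=\begin{pmatrix}K\theta_k&1\\-1&0\end{pmatrix},\qquad\text{and}\qquad K\theta_k\ge K|t_k|\ge15\,w^{-j_k}
\]
by Lemma~\ref{l.offset}. At a time with letter $i\neq *$ we have $Df=\pm\operatorname{diag}(a_i,1/b_i)$.

Suppose that $T$ is unbounded in both directions, and let $k<k'$ be consecutive in $T$. A vector of slope $K\theta_kr$ at time $k$ is sent to a vector of slope $K\theta_{k'}r'$ at time $k'$, where
\begin{equation}\label{e.slope}
 r'=-\frac{\varepsilon_k}{1+r},\qquad
 \frac1{\varepsilon_k}=K^2\theta_k\theta_{k'}\prod_{k<l<k'}a_{\omega_l}b_{\omega_l}.
\end{equation}
The product is at least $w^{j_k+j_{k'}}$, so $0<\varepsilon_k\le15^{-2}$. Therefore $r\mapsto r'$ sends $[-\frac12,0]$ into itself, with Lipschitz constant less than $\frac12$. Hence there is a unique sequence $(r_k)_{k\in T}$ in $[-\frac12,0]$ which satisfies \eqref{e.slope}. We put
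\begin{equation}\label{e.xi}
 \xi_k=\log\big(Kw^{j_k}\theta_k(1+r_k)\big)\ge\log\tfrac{15}2>1 .
\end{equation}

We now attach two numbers $U,S$ to each block of $\omega$. For a single letter $i$ they are $U=\log a_i$ and $S=\log b_i$. For a hairpin of order $j$ centered at $k$, writing $\xi=\xi_k$, they are
\begin{equation}\label{e.US}
\begin{split}
 U&=\sum_{l=1}^j\log a_{i_l}+\xi=j\log a+N_j+\xi,\\
 S&=\sum_{l=1}^j\log b_{\bar\imath_l}+\xi=j\log a+\sigma N_j+\xi .
\end{split}
\end{equation}
We regard $U,S$ as functions of $\omega$: they take these values if a block starts at time $0$, and they vanish otherwise. By Poincar\'e recurrence they are defined almost everywhere for every invariant measure.

\begin{proposition}\label{p.exponents}
Every ergodic measure $\mu$ on $\Lambda$ satisfies
\[
 \lambda^u(\mu)=\int U\,d\mu\ge1,\qquad\lambda^s(\mu)=\int S\,d\mu\ge1 .
\]
Consequently, $f$ is a horseshoe map with a Lyapunov gap.
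\end{proposition}

\begin{proof}
Every rate is larger than $e^2$, and $\xi>1$. So the numbers $U$ and $S$ of a block are at least its length, and both integrals are at least $1$.

If $\mu([*])=0$, then $Df$ is diagonal almost everywhere and the formulas are clear. Otherwise take a typical $\omega\in[*]$ and the vector $\mathbf v=(1,K\theta_0r_0)$. For positive $k\in T$, the vector $Df^k\mathbf v$ is a multiple of $(1,K\theta_kr_k)$, whose norm is bounded above and below. The logarithm of the modulus of this multiple is the $k$th Birkhoff sum of the function equal to $\log a_{\omega_0}$ outside $[*]$ and to
\[
 \log\big(K\theta_0(1+r_0)\big)=\xi_0-j_0\log w
\]
on $[*]$. On $[*]$ this function is $O(1+j_0)$, so it is integrable. Its sum over a block is the number $U$ of that block. By the theorems of Birkhoff and Oseledets, $\int U\,d\mu$ is a Lyapunov exponent of $\mu$.

The sum of $\log|\det Df|$ over a block is $U-S$. Indeed, in a hairpin the determinant at $*$ is $1$, and the factors $1/b_{i_l}=1/w$ and $a_{\bar\imath_l}=w$ cancel. So the other exponent is $-\int S\,d\mu$.
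\end{proof}

\subsection{An upper bound for the entropy}

\begin{proposition}\label{p.criterion}
Let $p\in(0,1)$. Suppose that there are numbers $(c_j)_{j\ge0}$ with $\sum_je^{-c_j}\le\frac12$ such that every occurrence of a hairpin block of order $j$ satisfies
\[
 \Delta\big(p^2U+(1-p)^2S\big)\ge j\log n+c_j .
\]
Then $h(\mu)<\Delta L_p(\mu)$ for every ergodic measure $\mu$ on $\Lambda$.
\end{proposition}

\begin{proof}
For a letter $i\ne*$, one of $\log a_i$, $\log b_i$ equals $\log w$ and the other is at least $\log a-1$. By \eqref{e.min} and since $\Delta<2$,
\[
 \Delta\big(p^2\log a_i+(1-p)^2\log b_i\big)\ge\frac{\Delta\log n}{\alpha+\beta}-2 .
\]
Let $c(B)$ be this lower bound if $B$ is a single letter, and let $c(B)=j\log n+c_j$ if $B$ is a hairpin of order $j$. By \eqref{e.large} we have $\sum_Be^{-c(B)}<1$. In particular $c(B)>0$.

Let $E$ be the set of sequences in which a block starts at time $0$. Let $q_B$ be the conditional probability, given $E$, that this block is $B$. By Proposition~\ref{p.exponents},
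\[
 \mu(E)\sum_Bq_B\,c(B)\le\Delta L_p(\mu)<\infty .
\]
Jensen's inequality gives $\sum_Bq_B\log(e^{-c(B)}/q_B)\le\log\sum_Be^{-c(B)}<0$. The partition of $E$ according to the block starting at $0$ generates for the first return map. So by Abramov's formula
\[
 h(\mu)\le-\mu(E)\sum_Bq_B\log q_B<\mu(E)\sum_Bq_B\,c(B)\le\Delta L_p(\mu).\qedhere
\]
\end{proof}

\subsection{Measures made of hairpins}

For $j\ge1$, concatenate independent and uniformly distributed hairpins of order $j$, and place the origin uniformly within one of them. This defines an invariant measure $\nu_j$. It is a tower of height $2j+1$ over a Bernoulli shift, so it is ergodic. Each hairpin is followed by a letter of $A$, so every $*$ has order exactly $j$, and the blocks are the chosen hairpins. Therefore
\begin{equation}\label{e.nu}
 h(\nu_j)=\frac{j\log n}{2j+1},\qquad
 \lambda^u(\nu_j)=\frac{\langle U\rangle}{2j+1},\qquad
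 \lambda^s(\nu_j)=\frac{\langle S\rangle}{2j+1},
\end{equation}
where $\langle\cdot\rangle$ is the mean value per block of the quantities \eqref{e.US}.

\section{Proof of Theorem~\ref{t.none}}\label{s.none}

Take $\alpha,\beta,m,\Delta$ as in the statement, $\sigma=+1$, and a profile with $\varphi(u)=4u^m$ on $[-1,1]$. Then $\theta_k=m4^{1/m}|t_k|^{1-1/m}$. By Lemma~\ref{l.offset} and \eqref{e.xi}, a hairpin block of order $j$ satisfies
\[
 \log\frac{K\delta}4\le\xi-\frac jm\log w\le\log(12mK).
\]
The definition of $\Delta$ says that $\log a+\frac1m\log w=\frac2\Delta\log n$. So \eqref{e.US} gives $U=S$ and
\begin{equation}\label{e.poly}
 \log\frac{K\delta}4\le U-\frac{2j\log n}\Delta-N_j\le\log(12mK).
\end{equation}

\subsubsection*{No measure reaches dimension $\Delta$}
Since $p^2+(1-p)^2\ge\frac12$, the inequality required in Proposition~\ref{p.criterion} holds for every $p$ with
\[
 c_j=\frac\Delta2\Big(N_j+\log\frac{K\delta}4\Big).
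\]
The series $\sum_je^{-\Delta N_j/2}$ converges, so we may fix $K$ so large that $\sum_je^{-c_j}\le\frac12$. By Proposition~\ref{p.criterion} and Lemma~\ref{l.linear}, every ergodic measure on $\Lambda$ has dimension less than $\Delta$. The other ergodic measures are Dirac masses. This proves item (1).

\subsubsection*{A maximizing sequence}
As $N_j=o(j)$, formulas \eqref{e.nu} and \eqref{e.poly} give
\begin{equation}\label{e.limits}
 h(\nu_j)\to\frac{\log n}2,\qquad\lambda^u(\nu_j)=\lambda^s(\nu_j)\to\frac{\log n}\Delta .
\end{equation}
Hence $\HD(\nu_j)\to\Delta$, which is item (2).

Let $\mu_1$ and $\mu_2$ be the uniform Bernoulli measures on $A_0^{\bZ}$ and $\bar A_0^{\bZ}$. Both have entropy $\log n$, and their pairs $(\lambda^u,\lambda^s)$ are $(\log a,\log w)$ and $(\log w,\log a)$. This gives the stated values of $d^u$ and $d^s$. Fix $\ell\ge1$. Among the $2j+1$ windows of length $\ell$ which start in a hairpin of order $j$, all but $O(\ell(N_j+1))$ lie inside one half and meet only places $l$ with $\kappa_l=0$. In such a window the letters are independent and uniformly distributed, in $A_0$ for the left half and in $\bar A_0$ for the right half. Thus $\nu_j\to\frac12(\mu_1+\mu_2)$, and the theorem is proved. \qed

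\begin{proof}[Proof of Corollary~\ref{c.jump}]
Apply Theorem~\ref{t.none} with $\beta=1-\alpha$, choosing $\alpha$ close to $1$ and then $m$ large, so that $\Delta>\max\{1,2-\varepsilon\}$. After discarding finitely many $\nu_j$ we get item (1).

Suppose that the same $\rho$ and $\mu'$ satisfy \eqref{e.bcs} for $f$ and for $f^{-1}$. Then $\lim L_{1/2}(\nu_j)=\rho L_{1/2}(\mu')$. Since $\mu_1$ and $\mu_2$ have dimension $1$, both satisfy $h\le L_{1/2}$. So does $\mu'$, which is a convex sum of them. Hence $\lim h(\nu_j)\le\rho h(\mu')\le\lim L_{1/2}(\nu_j)$. But \eqref{e.limits} gives $\lim h(\nu_j)=\Delta\lim L_{1/2}(\nu_j)>0$ with $\Delta>1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t.many}}\label{s.many}

Take $\alpha=\Delta/2$, any $\beta\in(0,\alpha)$, $\sigma=-1$ and $K=30/\delta$.

\subsection{A family of flat profiles}

Fix $g_*>0$ so large that
\begin{gather}
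 e^{-g_*}\Big(\log\frac8\delta+\log w\sum_{j\ge0}e^{-j^{1/3}}\Big)<1,\label{e.g1}\\
 e^{-\alpha g_*}\sum_{j\ge0}\Big(e^{\,j^{1/2}-\alpha j^{2/3}}+e^{\,4-\alpha j^{1/3}}\Big)\le\frac12.\label{e.g2}
\end{gather}
We consider sequences $g=(g_j)_{j\ge0}$ with
\[
 g_j^-\le g_j\le g_j^+,\qquad\text{where}\quad g_j^-=g_*+j^{1/3},\quad g_j^+=g_*+j^{2/3},
\]
and we endow them with the product topology.

\begin{lemma}\label{l.flat}
For each such $g$ there is a profile $\varphi_g$ such that $\varphi_g'(u)=e^{g_j}|\varphi_g(u)|$ whenever $\frac12\delta w^{-j}\le|\varphi_g(u)|\le3w^{-j}$. Its inverse $\psi_g\in C^0([-3,3])$ depends continuously on $g$.
\end{lemma}

\begin{proof}
Let $\zeta\colon\bR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta/10]$ and to $0$ on $[\delta/2,\infty)$. For $t>0$ put
\[
 \gamma(t)=g_0+\sum_{j\ge0}(g_{j+1}-g_j)\,\zeta(w^jt),\qquad
 \psi_g(t)=\int_0^te^{-\gamma(s)}\frac{ds}s .
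\]
Since $3/w\le\delta/10$, we have $\gamma=g_j$ on $[\frac12\delta w^{-j},3w^{-j}]$. On $[\frac12\delta w^{-j-1},\frac12\delta w^{-j}]$ the function $\gamma$ lies between $g_j$ and $g_{j+1}$, and each derivative $(t\partial_t)^l\gamma$ is $O(j+1)$. By \eqref{e.g1}, the integral converges and $\psi_g(4)<1$. Continuity in $g$ follows by dominated convergence.

On $[0,\psi_g(4)]$ let $\varphi_g$ be the inverse of $\psi_g$. Extend it to an odd nondecreasing function bounded by $5$ and smooth outside $0$. At a point where $t=\varphi_g(u)\in(0,4)$ we have $\varphi_g'(u)=e^{\gamma(t)}t\ge t$. More generally, $\varphi_g^{(l)}(u)=(e^\gamma t\partial_t)^l\,t$ is the product of $te^{l\gamma(t)}$ and of a polynomial in the derivatives $(t\partial_t)^i\gamma$, $i\ge1$. Since $g_j=o(j)$, this tends to $0$ as $u\to0$. So $\varphi_g$ is also $C^\infty$ at $0$, and it is a profile.
\end{proof}

For the diffeomorphism defined by $\varphi_g$, Lemma~\ref{l.offset} gives $\theta_k=e^{g_{j_k}}|t_k|$. By \eqref{e.xi}, a hairpin block of order $j$ satisfies
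\begin{equation}\label{e.xiflat}
 g_j\le\xi\le g_j+\log(3K).
\end{equation}

\subsection{Each order acts on its own interval}

From now on we write $p=\frac12-v$ with $|v|<\frac12$. Using \eqref{e.US}, $\Delta=2\alpha$ and $\alpha\log a=\log n$, we find for a hairpin block of order $j$
\begin{equation}\label{e.cost}
 \Delta\big(p^2U+(1-p)^2S\big)=j\log n-\Gamma_j(v)+\alpha(1+4v^2)\,\xi,
\end{equation}
where
\[
 \Gamma_j(v)=4\alpha vN_j-4v^2j\log n .
\]
We have $\Gamma_0=0$, $\Gamma_j(v)\le0$ for $v\le0$, and $\Gamma_j(v)\le4vj^{3/4}-4v^2j$ for $v\ge0$. Hence, for $j\ge1$,
\begin{equation}\label{e.Gamma}
 \Gamma_j(v)\le j^{1/2}\ \text{ for all }v,\qquad
 \Gamma_j(v)\le4\ \text{ for }v\notin I_j:=[j^{-3/4},j^{-1/4}].
\end{equation}
On the other hand, at $v_j=\alpha N_j/(2j\log n)$ the value $\Gamma_j(v_j)=\alpha^2N_j^2/(j\log n)$ is of order $j^{1/2}$. So we can fix an integer $M>16$ such that
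\begin{equation}\label{e.gain}
 v_j\in I_j\quad\text{and}\quad\Gamma_j(v_j)>2\big(g_j^-+\log(3K)\big)\qquad\text{for all }j\ge M .
\end{equation}
Let $J=\{M^{4^l}:l\ge0\}$. The intervals $I_j$, $j\in J$, are pairwise disjoint and contained in $(0,\frac12)$. Our parameter space is the compact convex set
\[
 \cG=\{g:\ g_j\in[g_j^-,g_j^+]\text{ for }j\in J,\quad g_j=g_j^+\text{ for }j\notin J\}.
\]

\begin{lemma}\label{l.signs}
Let $g\in\cG$, and consider the diffeomorphism defined by $\varphi_g$.
\begin{enumerate}
\item Suppose that $v\notin\bigcup_{j\in J}I_j$, or that $v\in I_j$ with $j\in J$ and $g_j=g_j^+$. Then $h(\mu)<\Delta L_{\frac12-v}(\mu)$ for every ergodic measure $\mu$ on $\Lambda$.
\item If $j\in J$ and $g_j=g_j^-$, then $h(\nu_j)>\Delta L_{\frac12-v_j}(\nu_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e.cost} and \eqref{e.xiflat}, the inequality required in Proposition~\ref{p.criterion} holds with $c_l=\alpha g_l-\Gamma_l(v)$. Under the hypothesis of item (1), each $l\ge0$ satisfies $g_l=g_l^+$ or $v\notin I_l$. So $\sum_le^{-c_l}\le\frac12$ by \eqref{e.Gamma} and \eqref{e.g2}, and item (1) follows.

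For item (2), formulas \eqref{e.nu}, \eqref{e.cost} and \eqref{e.xiflat} give
\[
 (2j+1)\big(h(\nu_j)-\Delta L_{\frac12-v_j}(\nu_j)\big)\ge\Gamma_j(v_j)-2\big(g_j^-+\log(3K)\big),
\]
which is positive by \eqref{e.gain}.
\end{proof}

\subsection{A compactification on which the exponents are continuous}

We want to choose $g$ between the two situations of Lemma~\ref{l.signs}, for all $j\in J$ at once. The exponents are not continuous on the space of invariant measures of $\Sigma$, so we first change the coding.

Add to the alphabet a copy $\widehat A=\widehat A_0\cup\widehat A_1$ of $A$, whose letters $\hat\imath$ are called \emph{marked}. Let $F\subset\Sigma_0$ be the set of sequences for which time $0$ is not in the right half of a hairpin block. For $\omega\in F$, mark the left half and delete the right half of every hairpin block, keeping the origin at the same letter. Call the resulting sequence $\pi(\omega)$. The deleted letters can be recovered from the marked ones. So $\pi$ is injective, and it conjugates the first return map of $F$ to the shift on $\pi(F)$. Let $\hS$ be the closure of $\pi(F)$. It is a subshift over a finite alphabet, and we denote by $\cM$ its compact space of invariant probability measures.

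\begin{lemma}\label{l.boundary}
The set $\pi(F)$ consists of the sequences in $\hS$ without an infinite run of marked letters, and $\pi^{-1}$ is continuous on it. Every ergodic $\hat\mu\in\cM$ is either carried by $\widehat A_0^{\,\bZ}$, or of the form $\pi_*(\mu|_F)/\mu(F)$ for an ergodic measure $\mu$ on $\Sigma$.
\end{lemma}

\begin{proof}
Clearly the marked runs of a sequence in $\pi(F)$ are finite. Let $z\in\hS$ have only finite marked runs. Every finite word of $z$ occurs in a sequence of $\pi(F)$, so every maximal marked run is followed by $*$. Remove the marks, and insert the mirror word after each of these letters $*$. This gives a sequence $\omega$, each finite window of which is determined by a finite window of $z$. If a letter $*$ of $z$ is preceded by exactly $j$ marked letters, then its order in $\omega$ is $j$. Indeed, this can be checked on a finite window of $\omega$, and it is true for the sequences of $\pi(F)$. Thus $z=\pi(\omega)$, and the first assertion follows.

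Let $\hat\mu$ be ergodic. If it gives positive measure to the unmarked letters, then it is carried by $\pi(F)$. The return time to $F$ is $1+j$ at a letter $*$ of order $j$, and $1$ elsewhere. Its $\hat\mu$-integral is at most $2$, since such a letter is preceded by $j$ marked ones. So $\hat\mu$ has the second form, by Section~\ref{ss.induce}. Otherwise $\hat\mu$ is carried by $\widehat A^{\,\bZ}$. A marked word of length $\ell$ in $\hS$ contains at most $\max_j(N_{j+\ell}-N_j)\le\ell^{3/4}+1$ letters of $\widehat A_1$. So these letters have measure zero.
\end{proof}

For $g\in\cG$ define two functions on $\hS$ by
\[
 (\widehat U,\widehat S)(z)=
 \begin{cases}
 (\log a_i,\log b_i)&\text{if } z_0=i\text{ is unmarked and } i\ne*,\\
 (\log a_i,\log b_{\bar\imath})&\text{if } z_0=\hat\imath,\\
 (\xi_0,\xi_0)&\text{if } z_0=*,
 \end{cases}
\]
where $\xi_0$ is computed at $\pi^{-1}(z)$ with the profile $\varphi_g$. The last line makes sense on the set $\hS_*\subset\pi(F)$ of sequences with infinitely many letters $*$ in both directions. By Poincar\'e recurrence, this covers almost all of $\{z_0=*\}$ for every $\hat\mu\in\cM$. Put
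\[
 \Phi(g,v,\hat\mu)=h(\hat\mu)-\Delta\int\Big(\big(\tfrac12-v\big)^2\,\widehat U+\big(\tfrac12+v\big)^2\,\widehat S\Big)\,d\hat\mu .
\]
By \eqref{e.US}, the sums of $\widehat U$ and $\widehat S$ over a recoded block are $U$ and $S$. So Proposition~\ref{p.exponents} and Abramov's formula give, for every ergodic $\mu$ on $\Sigma$,
\begin{equation}\label{e.true}
 \Phi(g,v,\hat\mu)=\frac{h(\mu)-\Delta L_{\frac12-v}(\mu)}{\mu(F)}\qquad\text{if }\hat\mu=\frac{\pi_*(\mu|_F)}{\mu(F)} .
\end{equation}
Here $\mu(F)\ge\frac12$. On $\widehat A_0^{\,\bZ}$ we have $\widehat U=\widehat S=\log a$, and the entropy is at most $\log n$. Hence
\begin{equation}\label{e.ghost}
 \Phi(g,v,\hat\mu)\le-4v^2\log n\qquad\text{if }\hat\mu\big(\widehat A_0^{\,\bZ}\big)=1 .
\end{equation}

\begin{lemma}\label{l.continuity}
The integrals $\int\widehat U\,d\hat\mu$ and $\int\widehat S\,d\hat\mu$ are continuous functions of $(g,\hat\mu)\in\cG\times\cM$.
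\end{lemma}

\begin{proof}
Only the integral of $\xi_0$ over $\{z_0=*\}$ needs attention. Let $C_j$ be the clopen set where $z_0=*$ is preceded by exactly $j$ marked letters. We have $\sum_jj\,\hat\mu(C_j)\le1$, and $0\le\xi_0\le g_j^++\log(3K)=o(j)$ on $C_j$. So the series $\sum_j\int_{C_j}\xi_0\,d\hat\mu$ converges uniformly in $(g,\hat\mu)$, and it is enough to treat one term.

The orbit with itinerary $\omega$ depends continuously on $(g,\omega)$, coordinate by coordinate. Indeed, since $\psi_g$ is continuous in $g$, any limit of solutions of \eqref{e.affine}--\eqref{e.fixed} is a solution for the limit parameters, and that solution is unique. Hence the numbers $\theta_k=e^{g_{j_k}}|t_k|$ and $\varepsilon_k$ vary continuously with $(g,z)\in\cG\times(C_j\cap\hS_*)$. So does $r_0$, because the maps \eqref{e.slope} are uniform contractions. Thus $\xi_0$ is bounded and continuous on $\cG\times(C_j\cap\hS_*)$.

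Suppose that $(g^i,\hat\mu_i)\to(g,\hat\mu)$. The products of the Dirac mass at $g^i$ with $\hat\mu_i|_{C_j}$ converge weakly to the corresponding product for $(g,\hat\mu)$. All these measures, including the limit, are carried by $\cG\times(C_j\cap\hS_*)$. So they also converge weakly on this subspace, and the integrals of $\xi_0$ converge.
\end{proof}

\subsection{Choice of the parameters}

For $j\in J$ and $g\in\cG$ let
\[
 P_j(g)=\max\{\Phi(g,v,\hat\mu):\ v\in I_j,\ \hat\mu\in\cM\}.
\]
By Lemma~\ref{l.continuity} and upper semicontinuity of the entropy, the maximum is attained. By ergodic decomposition, it is attained at an ergodic measure. Moreover $P_j$ is continuous, because $\Phi-h$ is uniformly continuous on the compact set $\cG\times I_j\times\cM$ and $h$ does not depend on $g$. Lemmas~\ref{l.signs} and~\ref{l.boundary}, together with \eqref{e.true} and \eqref{e.ghost}, give
\begin{equation}\label{e.faces}
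 P_j(g)>0\ \text{ if } g_j=g_j^-,\qquad P_j(g)<0\ \text{ if } g_j=g_j^+ .
\end{equation}

Consider the continuous map of $\cG$ which replaces each $g_j$, $j\in J$, by the point of $[g_j^-,g_j^+]$ closest to $g_j+P_j(g)$. By the Schauder--Tychonoff theorem it has a fixed point $g$. By \eqref{e.faces}, none of the coordinates $g_j$, $j\in J$, is an endpoint of its interval. Hence
\[
 P_j(g)=0\qquad\text{for every } j\in J .
\]

Let $f$ be the diffeomorphism defined by $\varphi_g$. It is a horseshoe map with a Lyapunov gap by Proposition~\ref{p.exponents}. Every ergodic measure $\mu$ on $\Lambda$ satisfies $h(\mu)\le\Delta L_{\frac12-v}(\mu)$ for all $|v|<\frac12$. This follows from \eqref{e.true} when $v\in I_j$ for some $j\in J$, and from Lemma~\ref{l.signs} otherwise. By Lemma~\ref{l.linear}, all ergodic measures of $f$ have dimension at most $\Delta$.

For $j\in J$, choose $v_j'\in I_j$ and an ergodic $\hat\mu\in\cM$ with $\Phi(g,v_j',\hat\mu)=0$. Since $v_j'\ne0$, inequality \eqref{e.ghost} shows that $\hat\mu$ is not carried by $\widehat A_0^{\,\bZ}$. By Lemma~\ref{l.boundary} and \eqref{e.true}, it comes from an ergodic measure $\eta_j$ on $\Lambda$ with $h(\eta_j)=\Delta L_{\frac12-v_j'}(\eta_j)$. Lemma~\ref{l.linear} gives
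\[
 \HD(\eta_j)=\Delta\qquad\text{and}\qquad\frac{\lambda^s(\eta_j)}{\lambda^u(\eta_j)+\lambda^s(\eta_j)}=\frac12-v_j' .
\]
The intervals $I_j$, $j\in J$, are disjoint, so the measures $\eta_j$ are pairwise distinct. The theorem is proved. \qed

\section{Questions}

Our examples rely on the exact matching \eqref{e.resonance} of two Cantor sets and on cutoff functions. In Theorem~\ref{t.none} the map is given by finitely many polynomial formulas near $\Lambda$, but we do not know whether the same behavior occurs for a real-analytic diffeomorphism of a closed surface. Nor do we know whether the flat tangencies in Theorem~\ref{t.many} can be avoided.

In Corollary~\ref{c.jump} the diffeomorphism depends on $\varepsilon$. This leaves the borderline case open. Suppose that a single $C^\infty$ surface diffeomorphism has ergodic measures with entropy bounded away from zero and dimension tending to $2$. Must it have an ergodic measure of dimension $2$?

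\end{document}
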